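\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Div}{div}
\newcommand{\A}{\mathcal A_{\mathbf S^2}}
\newcommand{\Sp}{\mathbf S}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\e}{\epsilon}

\begin{document}
\title[A Gap Theorem for Non-contractible $2$-Spheres]{A Gap Theorem for Non-contractible $2$-Spheres in $n$-manifolds with Positive Scalar Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhu proved that a closed manifold of dimension at most $7$ with $R\geq 2$ and a map of non-zero degree to $\Sp^2\times T^n$ contains a non-contractible sphere of area at most $4\pi$. We show in every dimension that $4\pi$ can be lowered by an absolute constant, unless some non-zero element of $\pi_2$ is fixed by a subgroup of $\pi_1$ whose image in $\pi_1(T^n)$ has finite index. In dimension four we need no topological hypothesis, and we determine up to finite index the fundamental groups for which the bound $4\pi$ can be approached. These results extend Xu's gap theorem for $3$-manifolds to higher dimensions.
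\end{abstract}

\maketitle

\section{Introduction}
In this paper $(M,g)$ is a closed connected Riemannian manifold with scalar curvature $R_g$ and universal covering $\tilde M$. We write
$$
\A(M,g)=\inf\{\text{area of }\Sigma\,:\,\Sigma\text{ is a non-contractible immersed $2$-sphere in }M\},
$$
which is $+\infty$ if $\pi_2(M)=0$. When $\dim M\geq4$, general position shows that the infimum does not change if all Lipschitz spheres are allowed.

Bray, Brendle and Neves \cite{BBN} found the sharp bound for this quantity in dimension three, and Zhu extended it as follows.

\begin{theorem}[\cite{Zhu}]\label{Thm: Zhu}
Suppose that $M^{n+2}$ is oriented, $n+2\leq7$, $R_g\geq2$, and that $M$ maps to $\Sp^2\times T^n$ with non-zero degree. Then $\A(M,g)\leq4\pi$, and if equality holds then $\tilde M$ is isometric to $\Sp^2\times\R^n$.
\end{theorem}

Later work has relaxed the hypotheses. Gromov and Zhu \cite{GZ} treated manifolds which spread in all but two directions. Bi and Zhu \cite{BZ} obtained a sharp $2$-systolic inequality with rigidity in all dimensions, with an enlargeable manifold in place of $T^n$. In dimension three the conclusion has also been strengthened, by Xu.

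\begin{theorem}[\cite{Xu}]\label{Thm: Xu}
Suppose that $M^3$ is oriented, $\pi_2(M)\neq0$ and $R_g\geq2$. If $M$ is not covered by $\Sp^2\times\Sp^1$, then $\A(M,g)\leq12\pi\frac{2-\sqrt2}{4-\sqrt2}\approx2.72\pi$.
\end{theorem}

So almost equality determines the topology of a $3$-manifold, although it does not determine the geometry \cite{Ruv}. We ask whether there is such a gap in Theorem \ref{Thm: Zhu}. The literal analogue is false. As we show at the end of Section \ref{Sec: almost}, the manifold $(\Sp^2\times T^2)\#(\Sp^1\times\Sp^3)$ has metrics with $R\geq2$ and $\A$ arbitrarily close to $4\pi$. What survives from the model is that one sphere can be carried around the base in every direction without changing its homotopy class. For $\sigma\in\pi_2(M)$, let $\Stab(\sigma)$ be its stabilizer in $\pi_1(M)$. Our main theorem is:

\begin{theorem}\label{Thm: main}
There is an absolute constant $\e_0>0$ with the following property. Let $n\geq2$, and let $B^n$ be $T^n$ or any other oriented closed manifold of non-positive sectional curvature. Suppose that $(M^{n+2},g)$ is oriented, $R_g\geq2$, and that $\Phi=(\Phi_1,\Phi_2):M\to\Sp^2\times B$ has non-zero degree. Then
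$$
\A(M,g)\leq4\pi-\e_0,
$$
unless there is a class $\sigma\in\pi_2(M)$ such that
\begin{enumerate}[\rm(i)]
\item $(\Phi_1)_*\sigma\neq0$, and the infimum of the area in the class $\sigma$ is at most $4\pi$;
\item $(\Phi_2)_*\Stab(\sigma)$ has finite index in $\pi_1(B)$.
\end{enumerate}
\end{theorem}

In both cases $\A(M,g)\leq4\pi$. The new content is the gap, which does not depend on the dimension. It gives a statement that is related to Theorem \ref{Thm: Xu} as Theorem \ref{Thm: Zhu} is to \cite{BBN}.

\begin{corollary}\label{Cor: product}
Let $Y^3$ be an oriented closed manifold with $\pi_2(Y)\neq0$ which is not covered by $\Sp^2\times\Sp^1$. If $n\geq2$ and $(M^{n+2},g)$ is oriented, satisfies $R_g\geq2$ and maps to $Y\times T^{n-1}$ with non-zero degree, then $\A(M,g)\leq4\pi-\e_0$.
\end{corollary}

For each excluded $Y$, a product metric on $Y\times T^{n-1}$ attains $4\pi$. In dimension four we can drop the map $\Phi$, and we obtain a necessary and sufficient condition on the fundamental group up to finite index.

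\begin{theorem}\label{Thm: four}
If $(M^4,g)$ satisfies $R_g\geq2$ and $\A(M,g)>4\pi-\e_0$, then a subgroup of finite index in $\pi_1(M)$ is a free product of finitely many copies of $\Z$ and fundamental groups of oriented closed surfaces. Conversely, for every $\e>0$, each such free product is the fundamental group of a closed $4$-manifold with $R\geq2$ and $\A>4\pi-\e$.
\end{theorem}

For example, the bound $4\pi-\e_0$ holds whenever $\pi_1(M^4)$ contains $\Z^3$ or $F_2\times\Z$. The case $\pi_2(M)=0$, where the group is virtually free, is due to Chodosh, Li and Liokumovich \cite{CLL}.

\begin{remark}
We do not compute $\e_0$, and our method would give a much smaller gap than Xu's. For $n\geq3$ we do not claim that (ii) is sufficient for $4\pi$ to be approached.
\end{remark}

Let us describe the proof. We first slice down to dimension three. To pass the singularities in high dimensions we use the conformal blow-up method of \cite{BHHSZ,BW,BZ}. The slice has only a spectral lower bound for its scalar curvature, and this is the main difficulty. Xu's argument uses the exponential growth of area along inverse mean curvature flow. With a spectral bound it is a weighted area that grows, whereas $\A$ controls the unweighted one.

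We use instead a harmonic function $v$ on a manifold with three ends, with flux $2$ entering through one end and flux $1$ leaving through each of the others. If there is no gap, Stern's formula \cite{Stern} shows that $\int_{\{v=t\}}|\nabla v|^2$ varies slowly with $t$. The key step is to prove that a component of flux $\phi$ contributes almost exactly $\phi^2/4\pi$ to this integral. Since the level sets have no useful intrinsic regularity, we compare them with a stable minimal sphere of an auxiliary conformal metric. At the level where the splitting occurs we then get $2^2\approx1^2+1^2$, which is absurd. It follows that the non-contractible spheres of a slice form closed chains without branching, and both theorems are deduced from this.

Section \ref{Sec: slicing} contains the slicing, Section \ref{Sec: three} the estimate for manifolds with three ends, and Section \ref{Sec: almost} the proofs of the results above.

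\section{Weighted Slicing}\label{Sec: slicing}
For a smooth function $f$ on a Riemannian manifold $(X^k,g)$ and a number $m>1$, put
$$
S_m(g,f)=R+2\Delta f-\tfrac{m-1}{m}|\nabla f|^2=R-\tfrac{4m}{m-1}\,\frac{\Delta u}{u},\qquad u=e^{-\frac{m-1}{2m}f}.
$$
The notation $-\gamma\Delta+R\geq\lambda$ refers to quadratic forms on compactly supported functions. By \cite{FCS}, a weight $f$ with $S_m\geq\lambda$ exists if and only if $-\frac{4m}{m-1}\Delta+R\geq\lambda$.

We recall Gromov's $\mu$-bubbles \cite{Gro,CL}. Fix $\e\in(0,1)$, put $L_\e=4\pi/\sqrt\e$, and let $\rho$ be a smooth function with $|\nabla\rho|\leq2$. After adding a small constant to $\rho$, the numbers $0$ and $\pm L_\e$ are regular values. On the band $\{|\rho|<L_\e\}$, the function $h=-2\sqrt\e\tan(\sqrt\e\rho/8)$ satisfies
\begin{equation}\label{Eq: h}
2|\nabla h|\leq\e+\tfrac14h^2 .
\end{equation}
If the band is precompact, then
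$$
\mathcal B(\Omega)=\int_{\partial^*\Omega}e^{-f}-\int(1_\Omega-1_{\{\rho<0\}})\,he^{-f}
$$
has a minimizer among the sets which differ from $\{\rho<0\}$ within a compact subset of the band. For a general band, the same is true if the difference is also confined to a fixed precompact open set, and we then look only inside that set. We call $\partial\Omega$ a \emph{bubble}. It is an almost minimizing boundary, so it is smooth outside a closed set of dimension at most $k-8$ (see \cite{Maggi}). Its regular part satisfies $H-\partial_\nu f=h$, where $\nu$ is the outer normal.

\begin{lemma}\label{Lem: bubble}
Suppose that $S_m(g,f)\geq\lambda$ with $m\geq k+2$. Let $\Sigma$ be the regular part of a bubble, or a two-sided stable critical point of $\int e^{-f}$. Then there is a smooth function $y$ on $\Sigma$ with
$$
S_{m-1}(g|_\Sigma,f-y)\geq\lambda-\e+|\nabla^\Sigma(y-f/m)|^2 .
$$
\end{lemma}
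\begin{proof}
In the second case put $h=0$. By stability and \cite{FCS}, the Jacobi operator has a positive supersolution $e^y$. This means that
$$
-\Delta_\Sigma y-|\nabla^\Sigma y|^2+\langle\nabla^\Sigma f,\nabla^\Sigma y\rangle\geq|A|^2+(\Ric+\nabla^2f)(\nu,\nu)+\partial_\nu h .
$$
By the Gauss equation, twice the right side equals
$$
S_m(g,f)-S_m(g|_\Sigma,f)+|A|^2-\tfrac1m(\partial_\nu f)^2+h^2+2\partial_\nu h.
$$
Twice the left side equals
$$
S_{m-1}(g|_\Sigma,f-y)-S_m(g|_\Sigma,f)-\tfrac m{m-1}|\nabla^\Sigma(y-f/m)|^2 .
$$
Since $|A|^2\geq(h+\partial_\nu f)^2/(k-1)$, we have $|A|^2-\frac1m(\partial_\nu f)^2\geq-h^2/(m-k+1)\geq-h^2/3$. The lemma now follows from \eqref{Eq: h}.
\end{proof}

\begin{corollary}\label{Cor: surface}
There is an absolute constant $D$ such that an oriented closed connected surface with $-\frac{16}3\Delta+R\geq\lambda\geq1$ is a sphere of area at most $8\pi/\lambda$ and diameter at most $D$.
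\end{corollary}
\begin{proof}
The test function $1$ gives the topology and the area. If the diameter were large, a smoothed distance function would give a non-empty bubble with $\e=\frac12$ and $m=4$. This is a closed curve with $S_3>0$, which is impossible at a maximum point of the weight.
\end{proof}

The next lemma is used to send the singular set to infinity. We embed a compact region of $X$ isometrically in a Euclidean space and measure distances there.

\begin{lemma}\label{Lem: w}
Let $\mathcal S\neq\emptyset$ be a compact subset of the singular set of a $j$-dimensional bubble, and let $d$ be the distance to $\mathcal S$. On the regular part $\Sigma$ there is a smooth function $w$ with
$$
c\,d^{-3}\leq w\leq Cd^{-3},\qquad|\nabla w|\leq Cd^{-4},\qquad-\Delta_\Sigma w\geq c\,d^{-5}-C,
$$
where $c,C>0$ may depend on all the data.
\end{lemma}
\begin{proof}
Put $\alpha=j-\frac{13}2$. We claim that for $x\in\mathcal S$ and small $\varrho$, the set $\mathcal S\cap\bar B_\varrho(x)$ is covered by balls centered on $\mathcal S$ with radii $r_i\geq c\varrho$ and $\sum r_i^\alpha\leq\frac12\varrho^\alpha$. Otherwise we rescale a sequence of counterexamples and obtain a minimizing boundary in $\R^{j+1}$. Its singular set in the closed unit ball is compact and $\mathcal H^\alpha$-null. Since singular sets are upper semicontinuous, a finite cover of it gives a contradiction. Iterating the claim until the radii first drop below $r$, we find that $\mathcal S\cap B_\varrho(x)$ is covered by $C(\varrho/r)^\alpha$ balls of radius $r$, for all $r\leq\varrho$.

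For $r=1,\frac12,\frac14,\ldots$ let $\mathcal S_r$ be a maximal $r$-separated subset of $\mathcal S$, and put $s_{r,x}=(r^2+|\cdot-x|^2)^{1/2}$. Define
$$
w_i=\sum_r\sum_{x\in\mathcal S_r}r^{j-6}s_{r,x}^{3-j-i},\qquad i=0,1,2 .
$$
By the covering bound, the inner sum is at most $Cr^{-3-i}$ when $r\geq d$, and at most $C(r/d)^{1/2}d^{-3-i}$ when $r\leq d$. One term with $r$ comparable to $d$ gives the reverse estimate, so $w_i$ is comparable to $d^{-3-i}$. The mean curvature vector of $\Sigma$ is bounded, hence $\Delta_\Sigma s^{3-j}\leq-(j-3)s^{1-j}+Cs^{2-j}$. So $w=w_0$ satisfies $|\nabla w|\leq Cw_1$ and $-\Delta_\Sigma w\geq(j-3)w_2-Cw_1$.
\end{proof}

The following proposition is a version of the dimension descent in \cite{BW,BZ}. We give the proof because the value of the parameter $m$ matters later.

\begin{proposition}\label{Prop: slicing}
Given $k\geq3$ and $\e>0$, there is $L$ with the following property. Let $(X^k,g)$ be oriented, not necessarily complete, with $S_{k+3}(g,f)\geq\lambda$ for some $\lambda\leq2$. Let $F:X\to(-L,L)^{k-3}$ be a proper smooth map with $|\nabla F_i|\leq2$. Then a regular fiber of $F$ is homologous to an oriented closed submanifold $N^3$ which carries a metric $g_N\geq g|_N$ and a weight with $S_6\geq\lambda-\e$.
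\end{proposition}
\begin{proof}
The case $k=3$ is trivial. By induction, it suffices to pass from dimension $k$ to dimension $j=k-1$ while replacing $\lambda$ by $\lambda-2\e$ and $L$ by $L/2$, for all large $L$.

Write $F=(F_1,F')$. Take a bubble for $\rho=F_1$, with variations confined to $\{|F'|_\infty<L-1\}$. Let $\Sigma$ be its regular part over $\{|F'|_\infty<L-2\}$, and let $\mathcal S$ be its singular set over the closure of this cube. The set $F'(\mathcal S)\subset\R^{j-3}$ is compact and null. After a small generic translation of $F'$, we have $0\notin F'(\mathcal S)$, and $\Sigma\cap\{F'=0\}$ is a regular fiber homologous to a fiber of $F$. Let $f_1=f-y$ be the weight given by Lemma \ref{Lem: bubble} with $m=j+4$. If $\mathcal S=\emptyset$, we are done.

Otherwise, for small $\tau>0$, define on $\Sigma$
$$
W=1+\tau w,\qquad\omega=\tfrac13\log W,\qquad\hat g=e^{2\omega}g,\qquad\hat f=f_1+\tfrac{j^2-9}{j+2}\,\omega .
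$$
The formulas for a conformal change give
$$
e^{2\omega}S_{j+3}(\hat g,\hat f)=S_{j+3}(g,f_1)-2\tfrac{j+7}{j+2}\Delta\omega-5\tfrac{j-1}{j+2}|\nabla\omega|^2+2\langle\nabla\omega,\nabla f_1\rangle .
$$
Here $-\Delta\omega=3|\nabla\omega|^2-\Delta W/3W$. Since $|\nabla f|$ is bounded, the last term is at least $-|\nabla\omega|^2-|\nabla(y-f/m)|^2-C|\nabla\omega|$. The total coefficient of $|\nabla\omega|^2$ is therefore non-negative, and Lemmas \ref{Lem: bubble} and \ref{Lem: w} yield
$$
W^{2/3}S_{j+3}(\hat g,\hat f)\geq\lambda-\e+\tau(c\,d^{-5}-C)/W
$$
with $c,C$ independent of $\tau$. On the other hand,
$$
W(W^{2/3}-1)\leq\tau wW^{2/3}\leq C\tau(d^{-3}+\tau^{2/3}d^{-5}).
$$
For small $\tau$ we obtain $W^{2/3}S_{j+3}(\hat g,\hat f)\geq\lambda-2\e+2(W^{2/3}-1)$, and so $S_{j+3}(\hat g,\hat f)\geq\lambda-2\e$.

Fix such a $\tau$. Then $|d\log W|_{\hat g}$ is bounded. For small $\delta>0$, the components of $\hat F=\frac23W^\delta F'$ thus have $\hat g$-gradient at most $2$ on $\hat X=\{|\hat F|_\infty<L/2\}\subset\Sigma$. Since $|\hat F|\to\infty$ at $\mathcal S$, the map $\hat F:\hat X\to(-L/2,L/2)^{j-3}$ is proper. Its zero set is that of $F'|_\Sigma$. This completes the inductive step.
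\end{proof}

\section{Manifolds with Three Ends}\label{Sec: three}
In this section we prove the estimate which produces the constant $\e_0$. A \emph{cylindrical end} is a Riemannian product of a half-line with a $2$-sphere carrying any metric.

\begin{proposition}\label{Prop: three}
There is $\e_0\in(0,\frac1{10})$ with the following property. Let $X^3$ be simply connected and consist of a compact part and finitely many cylindrical ends. Suppose that $-\frac{11}2\Delta+R\geq2-\e_0$. Then among any three ends of $X$, some two are separated by an embedded sphere of area less than $4\pi-\e_0$.
\end{proposition}

We need a Sobolev inequality on spheres whose curvature is close to $1$ in a weak sense. Its proof adapts the level set proof of Bol's inequality in \cite{Bandle}.

\begin{lemma}\label{Lem: Sobolev}
There is $\delta_0>0$ with the following property. Let $(\Sigma,g)$ be a $2$-sphere with Gauss curvature $K$, and suppose that $\|\nabla z\|_2+\|K-\Delta z-1\|_1\leq\delta_0$ for some smooth function $z$. Then every smooth function $\varphi$ with median $\mu$ satisfies $\|\varphi-\mu\|_2\leq\int_\Sigma|\nabla\varphi|$.
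\end{lemma}
\begin{proof}
By the Gauss--Bonnet formula, $|\Sigma|\leq4\pi+\delta_0$. Let $\mathcal D$ be a smooth disc with $|\mathcal D|\leq|\Sigma|/2$. Solve $-\Delta u=K-\Delta z$ in $\mathcal D$ with $u=0$ on $\partial\mathcal D$, and put $g_1=e^{-2u}g$. The metric $e^{2z}g_1$ is flat, so all subdomains $\mathcal G$ of the disc satisfy the Euclidean isoperimetric inequality for it. The corresponding Sobolev inequality, applied to $e^{-z}1_{\mathcal G}$, reads
$$
\sqrt{4\pi|\mathcal G|_{g_1}}\leq|\partial\mathcal G|_{g_1}+\|\nabla z\|_2\sqrt{|\mathcal G|_{g_1}} .
$$
Hence $|\partial\mathcal G|_{g_1}^2\geq I|\mathcal G|_{g_1}$ with $I=(\sqrt{4\pi}-\delta_0)^2$.

Let $\mathcal G_t=\{u>t\}$ and $a(t)=|\mathcal G_t|$. For almost every $t>0$ we have $\int_{\partial\mathcal G_t}|\nabla u|\leq a+\delta_0$, and so
$$
Ie^{2t}|\mathcal G_t|_{g_1}\leq|\partial\mathcal G_t|^2\leq-a'(a+\delta_0).
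$$
Integration over $t>0$ gives $I(|\mathcal G_0|-|\mathcal G_0|_{g_1})\leq|\mathcal D|^2+2\delta_0|\mathcal D|$. We have $g_1\geq g$ outside $\mathcal G_0$, and $I|\mathcal D|_{g_1}\leq|\partial\mathcal D|^2$. Therefore
$$
|\partial\mathcal D|^2\geq(I-2\delta_0-|\mathcal D|)|\mathcal D|\geq|\mathcal D|
$$
if $\delta_0$ is small. Given any smooth domain $\mathcal G\subset\Sigma$, choose such a disc for each boundary curve. By parity, these discs cover $\mathcal G$ or its complement, so $\min(|\mathcal G|,|\Sigma\setminus\mathcal G|)\leq|\partial\mathcal G|^2$. The lemma follows by applying the coarea formula to $(\varphi-\mu)_\pm$.
\end{proof}

For the rest of the section, suppose that Proposition \ref{Prop: three} fails for a small number $\e$ in place of $\e_0$, and for ends $\mathcal E_1,\mathcal E_2,\mathcal E_3$. We call the other ends \emph{neutral}. The letters $c,C$ now denote positive absolute constants, and $o(1)$ denotes a quantity which tends to $0$ with $\e$, uniformly in $X$. Put $\lambda=2-\e$. For $\eta\in H^1(X)$ we have
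\begin{equation}\label{Eq: Q}
Q(\eta):=\int_X8|\nabla\eta|^2+(R-\lambda)\eta^2\geq\frac52\int_X|\nabla\eta|^2 .
\end{equation}

Let $v$ be a harmonic function which is asymptotically affine on each end, with outgoing fluxes $-2,1,1$ through $\mathcal E_1,\mathcal E_2,\mathcal E_3$ and flux $0$ through each neutral end. It exists because the fluxes sum to zero. On a neutral end, $v$ converges to a constant exponentially with all derivatives. We call $t$ \emph{good} if it is a regular value of $v$ and not one of these constants. The level set $\Sigma_t=\{v=t\}$ is then compact.

Each component of a good level set separates $X$. Its flux $\int|\nabla v|$ is positive, and equals the total flux of the ends on its upper side. So that side contains $\mathcal E_2$ or $\mathcal E_3$ but not $\mathcal E_1$. The fluxes of the components add up to $2$. Add a constant to $v$ so that $\mathcal E_2$ and $\mathcal E_3$ lie in the same component of $\{v>t\}$ exactly when $t<0$. For good $t<0$ there is then one component $\Sigma^1_t$, of flux $\phi_1=2$. For good $t>0$ there are two components $\Sigma^2_t$ and $\Sigma^3_t$, of fluxes $\phi_2=\phi_3=1$, which cut off $\mathcal E_2$ and $\mathcal E_3$.

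Put $q=|\nabla v|$ and $\psi=\sqrt q$. With sums over the components of $\Sigma_t$, define
$$
E_i(t)=\int_{\Sigma_t^i}q^2,\qquad E=\sum_iE_i,\qquad r=\sqrt E,\qquad G(t)=\int_{\Sigma_t}\frac{|\nabla\psi|^2}q,
$$
$$
\delta(t)=\sum_i\left(15\e+\lambda|\Sigma_t^i|-4\pi\chi(\Sigma^i_t)\right).
$$
Each term of $\delta$ is non-negative, because a spherical component has area at least $4\pi-\e$. Apply the divergence theorem to $q\nabla v$. It shows that $E$ extends to a locally absolutely continuous function on $\R$, that each $E_i$ does so on its closed half-line, and that $E_i'=\int_{\Sigma^i_t}\partial_\nu q$. In particular,
\begin{equation}\label{Eq: E}
E(0)=E_1(0)=E_2(0)+E_3(0),\qquad|E_i'|\leq2\sqrt{EG},\qquad r'^2\leq G .
\end{equation}
Every level set contains a regular point by the Hopf lemma, so $E>0$. Also, $E$ has positive limits at $\pm\infty$.

\begin{lemma}\label{Lem: Stern}
We have $4\pi E(0)\geq4-o(1)$. Moreover, suppose that $E(t_*)\leq1$, and let $I=\{|t-t_*|\leq c\e^{-1/2}\}$. Then
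$$
E\leq C\text{ on }I,\qquad\int_I(G+\delta)\,dt\leq C\sqrt\e,\qquad Q(\beta_0(v)\psi)\leq C\sqrt\e
$$
for a cutoff function $\beta_0$ which equals $1$ on the middle half of $I$.
\end{lemma}
\begin{proof}
Let $\beta$ be compactly supported on $\R$, and put $\xi=\beta(v)$. We follow \cite{Stern}. Multiply the Bochner formula for $(q^2+\tau)^{1/2}$ by $\xi^2$, integrate, and let $\tau\to0$. The coarea formula, the Gauss equation and the Gauss--Bonnet formula give
$$
\int_{\{q>0\}}\xi^2\Big(\frac{|\nabla^2v|^2}q+Rq\Big)\leq-2\int_X\langle\nabla\xi^2,\nabla q\rangle+4\pi\int\beta^2\chi(\Sigma_t)\,dt .
$$
The neutral ends contribute no boundary terms, by exponential decay. The refined Kato inequality says that $|\nabla^2v|^2/q\geq6|\nabla\psi|^2$. Thus $\xi\psi\in H^1(X)$ and
\begin{equation}\label{Eq: Stern}
\int_X(R-\lambda)\xi^2\psi^2\leq\int\left((30\e-6G-\delta)\beta^2-8rr'\beta\beta'\right)dt .
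\end{equation}
We also have
\begin{equation}\label{Eq: Dirichlet}
\int_X|\nabla(\xi\psi)|^2=\int\left(G\beta^2+2rr'\beta\beta'+r^2\beta'^2\right)dt .
\end{equation}
We use $\xi\psi$ as a test function for $-\frac{11}2\Delta+R\geq\lambda$ (compare \cite{HKKZ}) and obtain
$$
\int(\tfrac12G+\delta)\beta^2\,dt\leq\int\left(3rr'\beta\beta'+\tfrac{11}2r^2\beta'^2+30\e\beta^2\right)dt .
$$
By approximation, this holds for compactly supported $\beta\in H^1(\R)$. Introduce the variable $s\in\R$ by $ds=dt/r$, so that $r'=\partial_s\log r$, and substitute $\beta=r^{-1/2}b(s)$. We get
$$
\int(\tfrac12G+\delta)b^2\,ds\leq\int\left(\tfrac{11}2b_s^2-\tfrac52r'bb_s-\tfrac18r'^2b^2+30\e b^2\right)ds\leq\int\left(18b_s^2+30\e b^2\right)ds .
$$
Hence $\int(G+\delta)\,ds\leq C\sqrt\e$ on every $s$-interval of length $\e^{-1/2}$. By \eqref{Eq: E}, on such an interval
$$
|\log r(s_1)-\log r(s_2)|\leq C\e^{1/4}|s_1-s_2|^{1/2}.
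$$

Every unit $s$-interval contains a good level with $\delta=o(1)$. Its components have area at most $4\pi+o(1)$, and $\phi_i^2\leq|\Sigma_t^i|E_i$. It follows that $4\pi E\geq2-o(1)$ everywhere, and that $4\pi E\geq4-o(1)$ for $t\leq0$. If $E(t_*)\leq1$, then $c\leq r\leq C$ within $s$-distance $\e^{-1/2}$ of $t_*$. This gives the first two estimates on $I$. The third follows from \eqref{Eq: Stern} and \eqref{Eq: Dirichlet}, with $\beta_0$ supported in $I$ and $|\beta_0'|\leq C\sqrt\e$.
\end{proof}

The next lemma is the key step. It says that the inequality $\phi_i^2\leq|\Sigma^i_t|E_i$ is almost an equality.

\begin{lemma}\label{Lem: key}
Suppose that $E(t_*)\leq1$, and that either $i=1$ and $t_*\leq0$, or $i\in\{2,3\}$ and $t_*=0$. Then $4\pi E_i(t_*)\leq\phi_i^2+o(1)$.
\end{lemma}
\begin{proof}
Put $E_*=E_i(t_*)$ and $\ell=\e^{-1/4}$. Choose good values $t_1<t_2$ in the domain of $E_i$, within distance $2\ell$ of $t_*$, with $t_2-t_1\geq\ell$. By \eqref{Eq: E} and Lemma \ref{Lem: Stern}, we have $E_i=E_*+o(1)$ on $[t_1,t_2]$. On this interval $|\Sigma^i_t|\geq1/E_i\geq c$, so $\delta(t)\geq c$ whenever $\Sigma^i_t$ is not a sphere. Such $t$ therefore form a set of measure $o(1)$.

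Let $\mathcal W$ be the region between $\Sigma^i_{t_1}$ and $\Sigma^i_{t_2}$, with each neutral end in it cut off at depth $2T$. We take $T$ large depending on $X$ and $\e$. Then $\mathcal W$ is compact and connected, and $t_1\leq v\leq t_2$ on it.

\emph{Step 1: a conformal metric.} We solve the following equation of Loewner--Nirenberg type on $\mathcal W$:
\begin{equation}\label{Eq: U}
-8\Delta U+(R-\lambda)U=\frac{|\nabla U|^2}U+\frac1\ell(q^2-U^4)U .
\end{equation}
For $u=U^{9/8}$, it becomes $\frac{64}9\Delta u=(R-\lambda-q^2/\ell)u+u^{41/9}/\ell$. Let $d$ be a smooth defining function of $\partial\mathcal W$, positive inside. For a large constant $C_1$, depending on $\mathcal W$ and $\ell$, the function $\bar U=C_1(d+\tau)^{-1/2}$ is a supersolution for every $\tau\in(0,1)$. Since $u=0$ is a subsolution, there is a solution $U\leq\bar U$ with $U=\bar U$ on $\partial\mathcal W$. It is positive by the strong maximum principle. As $\tau\to0$, both $U$ and $\partial_\nu\log U$ tend to infinity on $\partial\mathcal W$. We fix $\tau$ so that $U>\psi$ on $\partial\mathcal W$ and $\partial\mathcal W$ is strictly convex for $\tilde g=U^4g$. By \eqref{Eq: U},
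\begin{equation}\label{Eq: tilde R}
U^4R_{\tilde g}\geq\lambda+|\nabla\log U|^2-U^4/\ell .
\end{equation}

\emph{Step 2: an upper bound for $U$.} Let $\xi$ vanish on $\partial\mathcal W$. Multiplying \eqref{Eq: U} by $U\xi^2$ and using \eqref{Eq: Q}, we find
$$
\frac1\ell\int(U^4-q^2)U^2\xi^2=\int\left(8U^2|\nabla\xi|^2+\xi^2|\nabla U|^2\right)-Q(U\xi)\leq10\int U^2|\nabla\xi|^2 .
$$
With $\xi=\theta^{3/2}$, H\"older's inequality turns this into
$$
\|U^2\theta\|_3^2\leq\|q\theta\|_3^2+C\ell\|\nabla\theta\|_3^2 .
$$
Take $\theta=\beta(v)\theta_T$, where $\beta(t)=\sin\big(\pi\frac{t-t_1}{t_2-t_1}\big)$, and $\theta_T$ falls linearly from $1$ to $0$ between the depths $T$ and $2T$ of the neutral ends. For large $T$ we have $\|\nabla\theta\|_3^3\leq C\ell^{-2}$. We also have $\|q\theta\|_3^3\leq(E_*+o(1))\int\beta^3$, and $\int\beta^3$ is comparable to $\ell$. Hence
$$
\int U^4q\,\theta^3\leq\|U^2\theta\|_3^2\,\|q\theta\|_3\leq(E_*+o(1))\int\beta^3\,dt .
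$$
The levels which meet $\{\theta_T\neq1\}$ have measure $o(1)$ for large $T$. So the coarea formula gives a level $\Sigma^i_t\subset\mathcal W$ which is a sphere of $\tilde g$-area at most $E_*+o(1)$.

\emph{Step 3: a minimal sphere.} We use the theorem of Meeks and Yau \cite[Theorem 7]{MY}. In a compact $3$-manifold with convex boundary, $\pi_2$ is generated as a $\pi_1$-module by finitely many spheres. Each of them has least area outside the submodule generated by the previous ones, and is either embedded or a double cover of an embedded projective plane. There are no projective planes in $X$. Let $\Sigma$ be the first of these generators for $(\mathcal W,\tilde g)$ which has non-zero intersection number with an arc from $\Sigma^i_{t_1}$ to $\Sigma^i_{t_2}$. It is a stable embedded minimal sphere, and it separates two of $\mathcal E_1,\mathcal E_2,\mathcal E_3$. With all integrals taken in the metric $g$, our assumption and Step 2 give
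$$
|\Sigma|\geq4\pi-\e,\qquad\int_\Sigma U^4\leq E_*+o(1).
$$
Let $e^y$ be the first eigenfunction of its Jacobi operator, and put $z=y+2\log U$. Stability and \eqref{Eq: tilde R} show that the Gauss curvature $K$ of $g|_\Sigma$ satisfies
$$
K-\Delta_\Sigma z\geq\tfrac\lambda2+|\nabla^\Sigma y|^2+\tfrac12|\nabla\log U|^2-\tfrac1{2\ell}U^4 .
$$
The left side has integral $4\pi$. It follows that $|\Sigma|=4\pi+o(1)$, and that $\|\nabla y\|_2$, $\|\nabla\log U\|_2$ and $\|K-\Delta_\Sigma z-1\|_1$ are $o(1)$ on $\Sigma$. Let $\mu$ be the median of $U^2$ on $\Sigma$. Lemma \ref{Lem: Sobolev} gives
\begin{equation}\label{Eq: constant}
\|U^2-\mu\|_{2}\leq2\|\nabla\log U\|_2\,\|U^2\|_2=o(1),\qquad\text{hence}\qquad4\pi\mu^2\leq E_*+o(1).
\end{equation}

\emph{Step 4: a lower bound for $U$.} The function $\zeta=(\psi-U)_+$ vanishes near $\partial\mathcal W$, and we extend it by zero. Where $\zeta>0$, the right side of \eqref{Eq: U} is non-negative. Writing $Q$ also for the bilinear form, we get
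$$
Q(\zeta)=Q(\psi-U,\zeta)\leq Q(\beta_0(v)\psi,\zeta).
$$
Since $Q$ is positive, $Q(\zeta)\leq Q(\beta_0(v)\psi)\leq C\sqrt\e$. By \eqref{Eq: Q} and Lemma \ref{Lem: Stern}, the function $\omega=(\psi-2\zeta)_+$ satisfies $\int_{\mathcal W}|\nabla\omega|^2\leq C\sqrt\e$. Note that $\omega\leq\min(\psi,U)$, that $\omega=\psi$ near $\partial\mathcal W$, and that $q\leq4U^2$ wherever $\omega>0$.

Consider the vector field $V=(\omega^2-\mu)_+\nabla v$. Since $\int_{\mathcal W}\psi^6\leq\int_{t_1}^{t_2}E_i\leq C\ell$, we have
$$
\int_{\mathcal W}|\Div V|\leq2\int_{\mathcal W}\psi^3|\nabla\omega|\leq C\ell^{1/2}\e^{1/4}=o(1).
$$
The flux of $V$ through $\Sigma^i_{t_1}$ is $\int(q-\mu)_+q\geq E_*-\mu\phi_i-o(1)$. Its flux through $\Sigma$ is at most $4\int_\Sigma U^2|U^2-\mu|=o(1)$, by \eqref{Eq: constant}. Its flux through the cuts in the neutral ends is $o(1)$ for large $T$. The divergence theorem between $\Sigma^i_{t_1}$ and $\Sigma$ now gives
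$$
E_*\leq\mu\phi_i+o(1)\leq\phi_i\sqrt{E_*/4\pi}+o(1),
$$
which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop: three}]
The cross-section of $\mathcal E_1$ has area at least $4\pi-\e$, so $E(t)<1$ for very negative $t$. By Lemma \ref{Lem: key} with $i=1$, the function $E$ cannot take the value $1$ on $(-\infty,0]$ when $\e$ is small. Hence $E(0)<1$. Lemma \ref{Lem: key} with $i=2,3$ then gives $4\pi E(0)\leq2+o(1)$. This contradicts Lemma \ref{Lem: Stern} once $\e$ is below an absolute constant.
\end{proof}

\section{The Case of Almost Equality}\label{Sec: almost}
To apply Proposition \ref{Prop: three}, we cut a slice into pieces and attach cylinders to them. The cutting follows the slice-and-dice procedure of Chodosh and Li \cite{CL}, and cylinders are attached to stable spheres in a similar way in \cite{Xu}.

We say that a compact $3$-manifold $P$ is of \emph{type $(\gamma,\lambda)$} if the surface $\partial P$ satisfies $-\gamma\Delta+R\geq\lambda$ and
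\begin{equation}\label{Eq: Robin}
\int_P\left(\gamma|\nabla\eta|^2+R\eta^2\right)+2\int_{\partial P}H\eta^2\geq\lambda\int_P\eta^2\qquad\text{for all }\eta\in C^\infty(P).
\end{equation}
Here $H$ refers to the outer normal. For $\eta=e^{-f/2}\varphi$, integration by parts shows that the left side equals
\begin{equation}\label{Eq: identity}
\begin{split}
&\int_P\Big(4|\nabla\varphi|^2+(\gamma-4)\big|\nabla\varphi-\tfrac\varphi2\nabla f\big|^2-\tfrac1m\varphi^2|\nabla f|^2+S_m\varphi^2\Big)e^{-f}\\
&\qquad+2\int_{\partial P}(H-\partial_\nu f)\varphi^2e^{-f}.
\end{split}
\end{equation}

\begin{lemma}\label{Lem: cylinders}
Let $P$ be of type $(\gamma,\lambda)$, and let $\lambda'<\lambda$. Then $P\cup(\partial P\times[0,\infty))$ has a smooth metric with $-\gamma\Delta+R\geq\lambda'$, which is a product outside a compact set, and for which the retraction to $P$ is $1$-Lipschitz.
\end{lemma}
\begin{proof}
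Gluing the product metric to $P$ in Fermi coordinates gives a Lipschitz metric. Its distributional scalar curvature has the singular part $2H$ along $\partial P$. So it satisfies $-\gamma\Delta+R\geq\lambda$, by \eqref{Eq: Robin} and the inequality on the cross-sections. Mollify the metric near $\partial P$. The smooth metrics converge uniformly and in $W^{1,p}$ for every finite $p$. In coordinates, $R\,dV$ has the form $\partial(a(g)\partial g)+b(g)(\partial g,\partial g)$. Thus the quadratic forms converge in norm on $H^1$, and the bottoms of their spectra converge. Finally, multiply the metric by a constant slightly larger than $1$.
\end{proof}

In the next two statements, $Z$ is a Riemannian manifold in which every Lipschitz sphere of area less than $4\pi-\e_0$ is contractible. Let $P$ be a compact simply connected oriented $3$-manifold. We call a map $P\to Z$ \emph{balanced} if the boundary spheres which are non-contractible in $Z$ can be arranged in pairs, so that the two spheres of each pair have opposite classes in $\pi_2(Z)$.

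\begin{lemma}\label{Lem: balanced}
If $P$ is of type $(\frac{11}2,\lambda)$ with $\lambda>2-\e_0$, then every $1$-Lipschitz map $P\to Z$ is balanced.
\end{lemma}
\begin{proof}
Attach cylinders by Lemma \ref{Lem: cylinders} to obtain $X$. By Proposition \ref{Prop: three}, there are finitely many embedded spheres of area less than $4\pi-\e_0$ such that each triple of ends is split by one of them.

These spheres can be made disjoint. Indeed, take two transverse families, each consisting of disjoint spheres. Among the discs on them bounded by an intersection circle, choose one of least area. It is innermost, so we can compress the other sphere along it. The two new spheres still have area less than $4\pi-\e_0$, and their classes add up to the old one. So they separate every pair of ends which the old sphere did. The number of intersection circles decreases, and we conclude by induction.

Each complementary region now contains at most two ends. All the spheres are contractible in $Z$, so the cross-sections of the ends in one region have sum zero in $H_2(\tilde Z)=\pi_2(Z)$.
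\end{proof}

\begin{proposition}\label{Prop: pieces}
Let $0<\e\leq\e_0/5$. Let $N^3$ be oriented and closed with $S_6\geq2-\e$, and let $\iota:N\to Z$ be $1$-Lipschitz. After passing to a finite covering of $N$ and composing $\iota$ with a self-map of $N$ homotopic to the identity, we can cut $N$ along disjoint spheres into simply connected pieces so that:
\begin{enumerate}[\rm(a)]
\item on each sphere, $\iota$ is $1$-Lipschitz for a metric of area at most $4\pi/(1-2\e)$ and diameter at most $D$;
\item the image of each piece has diameter at most a constant $C_\e$ depending only on $\e$;
\item $\iota$ is balanced on each piece.
\end{enumerate}
\end{proposition}
\begin{proof}
We may assume that $N$ is connected, as long as we use coverings of the same degree on all components. The conformal Laplacian of $N$ is positive, so $N$ carries a metric of positive scalar curvature. By the classification of such $3$-manifolds \cite{GL83,MT}, we may assume that $\pi_1(N)$ is free.

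Minimize $\int e^{-f}$ in a non-zero class of $H_2(N)$. By Lemma \ref{Lem: bubble} and Corollary \ref{Cor: surface}, the components of the minimizer are spheres with $-5\Delta+R\geq2-2\e$. Cut along a non-separating one. The new boundary is a barrier, so we can repeat this with a class that is non-zero relative to the boundary, until the first Betti number vanishes. We are left with a simply connected manifold $P_0$ with $H=\partial_\nu f$ on its boundary. For $\gamma=5$ and $m=6$, the gradient terms in \eqref{Eq: identity} have non-negative sum. Hence $P_0$ is of type $(5,2-2\e)$. Lemma \ref{Lem: cylinders} gives a simply connected manifold $X\supset P_0$ with a new weight $f$ such that $S_5\geq2-3\e$.

Fix $x_0\in X$ and a smooth function $\rho$ with $|\nabla\rho|\leq2$ and $|\rho-d(x_0,\cdot)|\leq1$. For $j=1,\ldots,J$, let $\partial\Omega_j$ be a bubble for $\rho-4jL_\e$. We take $J$ so large that $X\setminus\Omega_J$ lies in the cylinders. All components of the bubbles are spheres with $-\frac{16}3\Delta+R\geq2-4\e$, so they satisfy (a). Cut $X$ along them, and truncate the cylinders beyond the last bubble. Gluing the truncated ends in pairs recovers $N$, and the retraction $X\to P_0$ gives the required self-map. The pieces are simply connected by van Kampen's theorem. A piece outside $\Omega_J$ lies in a single cylinder and is retracted into its base sphere, so (b) and (c) hold for it.

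Let $P\subset\Omega_J$ be a piece. The oscillation of $d(x_0,\cdot)$ on $P$ is at most $7L_\e$. If $x_0\notin P$, then a single boundary sphere separates $P$ from $x_0$. Every minimizing geodesic from $x_0$ to $P$ meets this sphere. In either case $P$ has diameter at most $14L_\e+D$ in $X$, which proves (b).

For (c), it suffices by Lemma \ref{Lem: balanced} to show that $P$ is of type $(\frac{11}2,2-4\e)$. For $\gamma=\frac{11}2$ and $m=5$, the gradient terms in \eqref{Eq: identity} add up to at least $\frac{16}7|\nabla\varphi|^2$. Suppose that $P\subset\Omega_j$. Let $h$ be the function defining this bubble, and put $\zeta=h_-\varphi^2$ on $P$, where $h_-=\max(-h,0)$ is extended by zero outside the band. Compare $\Omega_j$ with $\Omega_j\setminus\{\zeta>t\}$ and integrate over $t>0$. This gives
$$
\int_{\partial P\cap\partial\Omega_j}\zeta e^{-f}\leq\int_P(|\nabla\zeta|+h\zeta)e^{-f}.
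$$
Using $4|h\varphi\nabla\varphi|\leq\frac{16}7|\nabla\varphi|^2+\frac74h^2\varphi^2$ and \eqref{Eq: h}, we obtain
$$
2\int_{\partial P\cap\partial\Omega_j}h\varphi^2e^{-f}\geq-\int_{P\cap\{h<0\}}\left(\tfrac{16}7|\nabla\varphi|^2+\e\varphi^2\right)e^{-f}.
$$
If $P$ lies outside $\Omega_j$, the same holds with $-h$ in place of $h$. The bands are disjoint, so \eqref{Eq: Robin} follows with $\lambda=2-4\e$.
\end{proof}

Starting from a non-contractible sphere, cross an adjacent piece to its partner, and continue on the other side of the partner. In this way the non-contractible spheres fall into closed chains, which we call \emph{necklaces}. When they are co-oriented in the direction of travel, all spheres of one necklace are freely homotopic in $Z$.

Now let $\pi=\pi_1(M)$, and identify $\pi_2(M)$ with $H_2(\tilde M)$. For $\sigma\neq0$, let $Z_\sigma\subset\tilde M$ be the union of all Lipschitz spheres in the class $\sigma$ of area at most $5\pi$ and diameter at most $D$. By the deformation theorem \cite{FF}, cycles of bounded mass in a bounded set represent only finitely many classes. Thus a bounded set meets $Z_\sigma$ for only finitely many $\sigma$. Applying this to a compact fundamental domain, we obtain:
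\begin{enumerate}
\item[$(*)$] The classes with $Z_\sigma\neq\emptyset$ form finitely many $\pi$-orbits, and each $Z_\sigma$ is bounded modulo $\Stab(\sigma)$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{Thm: main}]
Assume that $\A(M,g)>4\pi-\e_0$. We may take $\Phi$ smooth, and rescale $B$ so that $\Phi_2$ is $1$-Lipschitz. Since $\deg\Phi\neq0$, the group $(\Phi_2)_*\pi$ has finite index. Let $\hat M=\tilde M/\ker(\Phi_2)_*$. The lifted map $(\Phi_1,\hat\Phi_2):\hat M\to\Sp^2\times\tilde B$ is proper and has non-zero degree. Let $B_\sigma$ be the image of $Z_\sigma$ in $\tilde B$.

Fix $\e\leq\e_0/5$. Let $L$ be given by Proposition \ref{Prop: slicing} for $k=n+3$, put $\varrho=\sqrt nL+1$, and fix $b_0\in\tilde B$. Since $\hat\Phi_2$ is proper, only finitely many distinct sets $B_\sigma$ come within distance $\varrho$ of $b_0$. If such a $\sigma$ fails (ii), then by $(*)$ the set $B_\sigma$ is bounded modulo a subgroup of infinite index in $\pi_1(B)$. So there is a point $b_\sigma$ at distance more than $\varrho$ from $B_\sigma$. Choose a smooth loop $c:\Sp^1\to\tilde B$ through $b_0$ and these finitely many points. Using an orthonormal frame along $c$, define
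$$
F:\hat M\times\Sp^1\to\R^n,\qquad F(x,t)=\exp_{c(t)}^{-1}\hat\Phi_2(x).
$$
This map is proper. It is $1$-Lipschitz in $x$, because $B$ has non-positive curvature. We make the circle so long that $|c'|\leq1/C_\e$, and that $|\nabla F_i|\leq2$ over the cube $(-L,L)^n$.

Proposition \ref{Prop: slicing} gives a slice $N$ over this cube on which $(\Phi_1,t):N\to\Sp^2\times\Sp^1$ has non-zero degree. Apply Proposition \ref{Prop: pieces} with $Z=\hat M\times\Sp^1$. For each necklace $\mathcal N$, let $d_{\mathcal N}$ be the degree of $\Phi_1$ on its spheres, and let $l_{\mathcal N}$ be a loop in $N$ which crosses just these spheres, in order. The cutting spheres generate $H_2(N)$, because the pieces are simply connected. Evaluating on them, we see that the pull-back of the generator of $H^2(\Sp^2)$ is Poincar\'e dual to $\sum d_{\mathcal N}[l_{\mathcal N}]$. Hence some necklace has $d_{\mathcal N}\neq0$ and winds non-trivially around $\Sp^1$.

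The spheres of this necklace project to freely homotopic spheres in $\hat M$. These lift to spheres in a single class $\sigma$, so they project into $B_\sigma$. By (b), every $t\in\Sp^1$ is within distance $C_\e$ of the $\Sp^1$-coordinate of a point on one of them. Therefore $B_\sigma$ comes within distance $\varrho$ of every point of $c$. By the choice of $c$, the class $\sigma$ satisfies (ii). It also has $(\Phi_1)_*\sigma\neq0$, and contains a sphere of area at most $4\pi/(1-2\e)$. By $(*)$, one $\pi$-orbit occurs for a sequence $\e\to0$, and this proves (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor: product}]
The assumptions on $Y$ mean that $\tilde Y$ has more than two ends. By the sphere theorem and the residual finiteness of $3$-manifold groups, a finite covering of $Y$ contains a non-separating sphere. Coverings do not change $\A$, so we may assume that $Y$ itself contains one. It defines a map $Y\to\Sp^2\times\Sp^1$ of degree one.

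Suppose that $\A(M,g)>4\pi-\e_0$. Theorem \ref{Thm: main} then gives a non-zero class in $\pi_2(Y)$, fixed by an element $a\in\pi_1(Y)$ which has non-zero intersection number with the sphere. By duality, $\pi_2(Y)=H^1_c(\tilde Y)$ is the group of locally constant integer functions on the ends of $\tilde Y$, modulo constants. Since $a$ translates an axis in the tree dual to the lifted spheres, it has an attracting and a repelling end. It therefore preserves a function representing our class. The value of this function at any third end equals its values at both fixed ends. So the function is constant, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: four}]
We may assume that $M$ is oriented. By Dunwoody's theorem \cite{Dun}, $\pi$ is the fundamental group of a finite graph of groups with finite edge groups, whose vertex groups are finitely presented and either finite or one-ended. Let $\Gamma$ be a one-ended vertex group. We first claim that some non-zero $\sigma\in\pi_2(M)$ is fixed by a subgroup of finite index in $\Gamma$.

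Suppose not. Map a Cayley graph $\mathcal C$ of $\Gamma$ equivariantly to $\tilde M$, and fix a vertex $x$. For a compact $3$-cycle $\mathcal T$ in $\tilde M$ missing the image of $x$, let $I(\mathcal T)$ be its intersection number with the image of a proper ray of $\mathcal C$ starting at $x$. This does not depend on the ray, since $\mathcal C$ is one-ended and $\tilde M$ is simply connected.

Fix $\varrho>0$. Consider the preimages in $\mathcal C$ of the $\varrho$-neighborhoods of the sets $Z_\sigma$, and of the points of one $\pi$-orbit. Enlarge each preimage to a subgraph. As in $(*)$, the non-empty ones form finitely many $\Gamma$-orbits, and each is invariant and cocompact under a subgroup of infinite index in $\Gamma$. It remains cocompact after we add its bounded complementary components, so it is still a proper subset of $\mathcal C$. Consequently, every vertex is within a uniform distance of an unbounded component of its complement. Choosing the ray through that component, we conclude that $I(\mathcal T)=0$ whenever $\mathcal T$ lies in one of these $\varrho$-neighborhoods and is far enough from $x$. The required distance is the same for all the neighborhoods.

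Apply Proposition \ref{Prop: slicing}, with $k=4$ and $\e=\e_0/5$, to a smoothed distance function on $\tilde M$. It gives slices $N$ arbitrarily far from $x$ with $I(N)\neq0$. Decompose $N$ by Proposition \ref{Prop: pieces}, with $Z=\tilde M$. Since $M$ is compact, a null-homologous $2$-cycle of bounded diameter in $\tilde M$ bounds a chain of bounded diameter. Fill each contractible cutting sphere in this way, and also each pair of partners in a piece. Subtracting the fillings turns each piece into a cycle of bounded diameter. The fillings of the contractible spheres cancel in the sum. Those of the pairs add up to one cycle for each necklace, and this cycle lies within bounded distance of a single $Z_\sigma$. None of these bounds depends on $N$. Hence $I(N)=0$ when $N$ is far from $x$. This contradiction proves the claim.

The class $\sigma$ can be moved off any compact set, so it has zero intersection number with all of $H_2(\tilde M)$. In view of the exact sequence
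$$
0\to H^2(\pi;\Z\pi)\to H^2(M;\Z\pi)\cong\pi_2(M)\to\operatorname{Hom}_\pi(\pi_2(M),\Z\pi),
$$
it lies in $H^2(\pi;\Z\pi)$. The edge groups are finite. By the Mayer--Vietoris sequence, this module is therefore the direct sum of the groups $H^2(\Gamma_p;\Z\Gamma_p)$, where $\Gamma_p$ runs over the stabilizers of the vertices $p$ of the Bass--Serre tree. Only one vertex has a finite $\Gamma$-orbit, so $\sigma\in H^2(\Gamma;\Z\Gamma)$. This group embeds in $H^2(\Gamma;\Q\Gamma)$, because $\Gamma$ is one-ended.

For a subgroup $\Gamma'$ of finite index, $H^2(\Gamma';\Q\Gamma')\cong H^2(\Gamma;\Q\Gamma)$ thus has a one-dimensional invariant subspace. Bowditch \cite{Bow} proved that a finitely presented group with this property is virtually the fundamental group of a closed surface. Now choose in each vertex group a normal subgroup of finite index which is either trivial or an oriented surface group. Dividing by these subgroups maps $\pi$ onto the fundamental group of a finite graph of finite groups, which is virtually free. The preimage of a free subgroup of finite index acts on the tree with trivial edge stabilizers. It is a free product of the required form.

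For the converse, let $M$ be a connected sum of $\Sp^4$, copies of $\Sp^1\times\Sp^3$, and products $\Sp^2\times\Sigma_i$ with surfaces $\Sigma_i$ of positive genus. Use the unit sphere $\Sp^2$, metrics of curvature at least $-\e$ on the $\Sigma_i$, and metrics with $R\geq2$ on the other summands. The Gromov--Lawson construction \cite{GL80} can be carried out inside arbitrarily small balls, with arbitrarily small loss of scalar curvature \cite{BD}. So $M$ has a metric with $R\geq2-3\e$ which is unchanged on $(\Sp^2\setminus\mathcal D)\times\Sigma_i$, where $\mathcal D$ is as small a disc as we like.

The group $H_2(\tilde M)$ is free abelian, with one generator for each copy of $\Sp^2\times\tilde\Sigma_i$. The corresponding coordinate is induced by a $(1+\e)$-Lipschitz map $\tilde M\to\Sp^2$. On that copy, this map is the projection followed by a map which collapses $\mathcal D$, and it is constant elsewhere. Hence $\A\geq4\pi(1+\e)^{-2}$. Rescaling to $R\geq2$ completes the proof, since $\e$ is arbitrary.
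\end{proof}

\end{document}
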